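# Robust Location Estimation for Symmetric Distributions by Clipping and Reweighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating the center of a symmetric distribution on $\mathbb R^d$ that may have no moments, when an adversary has replaced an $\varepsilon$-fraction of the sample. Novikov, Steurer and Tiegel showed that for semi-product distributions, such as products of Cauchy distributions, error $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ is attainable in polynomial time. We give a short proof of their theorem. Its only probabilistic inputs are Hoeffding's inequality and the concentration of sub-Gaussian sample means and covariances.

The proof also improves the sample complexity to the optimal $O\big(\frac{d+\log(1/\delta)}{\varepsilon^2\log(1/\varepsilon)}\big)$. This removes a factor $\log d$ and answers a question of those authors. The same argument recovers their theorem on elliptical distributions with unknown scatter matrix.

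## 1 Introduction

Algorithmic robust statistics seeks efficient estimators whose error stays independent of the dimension when part of the data is chosen by an adversary [DK23]. For the mean of a spherical Gaussian, error $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ is achievable in polynomial time [DKK+16], and statistical query lower bounds suggest that efficient algorithms cannot do better [DKS17].

Novikov, Steurer and Tiegel [NST23] discovered that symmetry can replace light tails in this result. Their algorithm alternates between minimizing a weighted Huber loss and filtering the samples. Its analysis has to control the Huber minimizer for every weighting. It does so with a net over the possible minimizers, which costs a factor $\log d$ in the sample size. This leads to the following question.

> *Does the Gaussian guarantee for symmetric distributions have a direct proof, with the Gaussian number of samples?*

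We show that it does.

### 1.1 Problem Set-Up and Results

**Definition 1.1.** A sequence $y_1,\dots,y_n$ is an *$\varepsilon$-corruption* of $y_1^*,\dots,y_n^*$ if $y_i\ne y_i^*$ for at most $\varepsilon n$ indices. An *$\varepsilon$-corrupted sample* from $\mathcal D$ is an $\varepsilon$-corruption of $n$ independent draws from $\mathcal D$. It may depend on these draws arbitrarily.

**Definition 1.2 (Semi-Product Distributions).** Let $\alpha\in(0,1]$ and $\rho>0$. The law of $\mu^*+\eta$ is *$(\alpha,\rho)$-semi-product with location $\mu^*\in\mathbb R^d$* if

1. $\mathbb P(|\eta_j|\le\rho)\ge\alpha$ for every $j\in[d]$, and
2. $\eta$ has the same law as $(s_1|\eta_1|,\dots,s_d|\eta_d|)$, where $s$ is uniform in $\{\pm1\}^d$ and independent of $\eta$.

The symmetry and independence requirements of [NST23] imply the second property. The magnitudes $|\eta_j|$ may depend on one another in any way.

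**Results.** Throughout, $C$ is a sufficiently large absolute constant and $\delta\in(0,1)$. The main theorem is the following.

**Theorem 1.3.** *Let $\mathcal D$ be $(\alpha,\rho)$-semi-product with location $\mu^*$. Suppose that $\varepsilon\le\alpha^2/C$ and $n\ge C\log(2d/\delta)/\alpha^2$. Given $\alpha$ and an $\varepsilon$-corrupted sample of size $n$, one can compute in time $(nd)^{O(1)}$ a vector $\hat\mu$ such that, with probability at least $1-\delta$,*
$$
\|\hat\mu-\mu^*\|\le O\left(\frac{\rho}{\alpha}\left[\sqrt{\frac{d+\log(1/\delta)}{n}}+\varepsilon\sqrt{\log(1/\varepsilon)}+\frac{\varepsilon}{\alpha}\right]\right).
$$
*None of $\rho$, $\varepsilon$, $\delta$ needs to be known.*

Taking $\alpha=1/100$ gives the main theorem of [NST23], their Theorem 1.4, with $d$ in place of $d\log d$ in both the error and the sample size. (We read $\log d$ in their statements as $\log 2d$, so that $d=1$ is not degenerate.) In particular, $n\ge C\frac{d+\log(1/\delta)}{\varepsilon^2\log(1/\varepsilon)}$ samples give error $O(\rho\varepsilon\sqrt{\log(1/\varepsilon)})$ in time $n^{O(1)}$. This order of samples is needed even for uncorrupted Gaussian data. Theorem 1.3 also implies their version for general $\alpha$, Theorem 7.2.

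The method applies to their second family of distributions as well.

**Definition 1.4.** An *elliptical distribution with location $\mu^*$ and scatter matrix $\Sigma\succeq0$* is the law of $\mu^*+R\,\Sigma^{1/2}U$. Here $U$ is uniform on the unit sphere, $R>0$ is independent of $U$, and $\mathbb P(R\le\sqrt{2d})\ge1/100$. The *effective rank* of $\Sigma\neq0$ is $r=\operatorname{Tr}\Sigma/\|\Sigma\|$.

**Theorem 1.5.** *Let $\mathcal D$ be elliptical and let $k\ge1$ be an integer. Suppose that $\varepsilon\le1/C$, $r\ge Ck$ and $n\ge C(r/k)^k\log(d/\delta)$. Given $k$, $\varepsilon$ and an $\varepsilon$-corrupted sample of size $n$, one can compute in time $n^{O(1)}d^{O(k)}$ a vector $\hat\mu$ such that, with probability at least $1-\delta$,*
$$
\|\hat\mu-\mu^*\|\le O\left(\sqrt{\|\Sigma\|}\left[\sqrt{\frac{r\log(2/\delta)}{n}}+\sqrt k\,\varepsilon^{1-1/(2k)}\right]\right).
$$

This implies Theorem 1.6 of [NST23], which assumes $r\ge Ck\log d$. That paper also states an $O(\rho\varepsilon)$ bound for semi-product distributions with quasi-polynomially many samples. We do not treat that statement.

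### 1.2 Related Work

The closest work is [NST23], and we know of no other proof of its main theorem. We take from it the use of clipping and the observation that clipped semi-product noise is sub-Gaussian with diagonal covariance. In Section 7 we also use its comparison of elliptical directions with a Gaussian. We reprove these facts where we need them.

Our other ingredients also have precedents:

- Moving by the average clipped residual is the classical way to compute Huber's estimator [HR09].
- Gradient descent with robustly estimated gradients appears in [PSBR20, DKK+19].
- Choosing weights by a semidefinite program centered at a current guess appears in [CDG19].
- Zeroing the diagonal was used for binary product distributions in [DKK+16]. Lemma 4.1 combines this device with the usual stability argument [DK23, Chapter 2].
- Error recursions of the form $\Delta\mapsto\sqrt{\varepsilon\Delta}$ are familiar from robust covariance estimation [DK23, Chapter 4].

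Among later papers, [Nov25] estimates the scatter matrix of an elliptical distribution, and [PPN26] determines minimax rates for symmetric noise of finite variance. Iterated clipping is used for private estimation in [Ram26], with a contamination error of order $\sqrt{d\varepsilon}$.

## 2 Techniques

For this overview, let $\alpha$ and $\rho$ be constants. Let $f$ clip each coordinate to $[-1,1]$, and let $\theta$ be a guess at distance $\Delta$ from $\mu^*$.

**Contraction in place of minimization.** On clean data, the step $\theta\mapsto\theta+\frac1n\sum_i f(y_i^*-\theta)$ shrinks $\Delta$ by a constant factor, up to sampling error. It therefore suffices to estimate this step robustly, and we can afford an error that is a small multiple of $\Delta$.

**Concentration at the true location suffices.** At $\theta=\mu^*$, the clipped residuals have a nearly diagonal second moment matrix, even after a few of them are deleted. At any other $\theta$, each residual has moved by at most $\Delta$, so this matrix has moved by $O(\Delta+\Delta^2)$. An error $\tau$ in second moments costs only $\sqrt{\varepsilon\tau}$ in a robust mean. Ignoring sampling error, the next distance thus satisfies
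$$
\Delta'\le(1-c)\Delta+O\Big(\varepsilon\sqrt{\log(1/\varepsilon)}+\sqrt{\varepsilon\Delta}+\sqrt\varepsilon\,\Delta\Big).
$$
The contraction absorbs the last two terms at an additive cost of $O(\varepsilon)$. This comparison is deterministic, so we need no net over $\theta$ and lose no $\log d$.

**Unknown parameters.** We choose weights that minimize the *off-diagonal* part of the second moment matrix. The diagonal needs no attention because the entries are bounded. Two quantiles per coordinate supply the starting point, the clipping scale and the contraction factor.

Compared with [NST23, Sections 7, 8.1, 9, 10 and Appendix A], we dispense with the analysis of weighted Huber minimizers, the second-moment lower bound that is uniform over shifts, the estimation of the scale and the clipped variances from differences of samples, and the filter with its invariant. In exchange, our algorithm solves semidefinite programs where theirs computes eigenvectors.

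Sections 4–6 prove Theorem 1.3. Section 7 and Appendix B concern only Theorem 1.5.

## 3 Preliminaries

**Notation.** We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\lesssim$ for an inequality up to an absolute constant. For a sequence $z=(z_1,\dots,z_n)$, let $\bar z=\frac1n\sum_iz_i$. By rounding $\varepsilon$ down, we assume that $\varepsilon n$ is an integer. Expressions such as $\varepsilon\log(1/\varepsilon)$ are $0$ at $\varepsilon=0$.

**Weights.** Let $u=(\frac1n,\dots,\frac1n)$. For $p\in\mathbb R^n$, write $|p|=\sum_i|p_i|$, and let $p_S$ be $p$ with the entries outside $S\subseteq[n]$ set to zero. Define
$$
\mathcal W_\varepsilon=\{w:0\le w\le u,\ |w|\ge1-\varepsilon\}.
$$
The vertices of the polytope $\mathcal W_{2\varepsilon}$ are the vectors $u-u_S$ with $|S|\le2\varepsilon n$.

**Off-diagonal moments.** Let $\operatorname{off}(A)$ be the matrix $A$ with its diagonal set to zero, so that $\|\operatorname{off}(A)\|\le2\|A\|$. For $x_1,\dots,x_n\in[-1,1]^d$, define
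$$
N_x(p)=\Big\|\operatorname{off}\Big(\sum_ip_ix_ix_i^\top\Big)\Big\|.
$$
This is a seminorm in $p$. Minimizing it over $\mathcal W_\varepsilon$ is a semidefinite program, which can be solved to additive error $\varepsilon$ in time $(nd)^{O(1)}$. (Either $\varepsilon\ge1/n$ or $\mathcal W_\varepsilon=\{u\}$.)

## 4 Proof of Identifiability from Off-Diagonal Moments

We first show that minimizing $N_x$ recovers the mean of bounded vectors.

**Lemma 4.1.** *Let $x$ be an $\varepsilon$-corruption of $z$, with all $x_i,z_i\in[-1,1]^d$. Suppose that $N_z\le\tau$ on $\mathcal W_{2\varepsilon}$. If $w\in\mathcal W_\varepsilon$ minimizes $N_x$ over $\mathcal W_\varepsilon$ up to additive error $\varepsilon$, then*
$$
\Big\|\sum_iw_ix_i-\bar z\Big\|\le4\sqrt{\varepsilon(\varepsilon+\tau)}.
$$

*Proof.* For $p\ge0$, the diagonal entries of $\sum_ip_ix_ix_i^\top$ are at most $|p|$. By Cauchy–Schwarz, every unit vector $v$ satisfies
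$$
\Big(\sum_ip_i|\langle x_i,v\rangle|\Big)^2\le|p|\sum_ip_i\langle x_i,v\rangle^2\le|p|\big(|p|+N_x(p)\big).\tag{4.1}
$$
This holds for any sequence in $[-1,1]^d$.

Let $G=\{i:x_i=z_i\}$. We have $u_G\in\mathcal W_\varepsilon$ and $N_x(u_G)=N_z(u_G)\le\tau$, so $N_x(w)\le\tau+\varepsilon$. We also have $w_G\in\mathcal W_{2\varepsilon}$, so $N_x(w_G)=N_z(w_G)\le\tau$. Consider the nonnegative weights $p=w-w_G$ and $q=u-w_G$. Then
$$
\sum_iw_ix_i-\bar z=\sum_ip_ix_i-\sum_iq_iz_i.\tag{4.2}
$$
Here $|p|\le\varepsilon$ and $|q|\le2\varepsilon$. The triangle inequality gives $N_x(p)\le2\tau+\varepsilon$ and $N_z(q)\le2\tau$. By (4.1), each sum on the right of (4.2) has squared norm at most $4\varepsilon(\varepsilon+\tau)$. ∎

## 5 Clipping Algorithm for Near-Optimal Error

In this section we state the algorithm and analyze it under a deterministic condition. For now $\varepsilon$ is an input, and we remove it in Section 6.1. Let $f$ be the projection onto $[-1,1]^d$, and let $\Pi_B$ be the projection onto a closed convex set $B$.

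> **Algorithm 5.1 (Clip and Reweight).**
>
> **Input:** $y_1,\dots,y_n$, $\alpha$ and $\varepsilon$.
>
> 1. Let $m=\lceil(\frac12-\frac\alpha4)n\rceil$. Let $a_j$ be the $m$-th smallest and $b_j$ the $m$-th largest of $y_{1j},\dots,y_{nj}$. Set $B=\prod_j[a_j,b_j]$.
> 2. If $B$ is a single point, output it. Otherwise let $h$ be the least integer power of two with $h\ge\max_j(b_j-a_j)$.
> 3. Start from any $\theta\in B$ and repeat $\lceil(8/\alpha)\log n\rceil$ times:
>    - Set $x_i=f((y_i-\theta)/h)$ for all $i$.
>    - Find $w\in\mathcal W_\varepsilon$ minimizing $N_x$ up to additive error $\varepsilon$.
>    - Replace $\theta$ by $\Pi_B(\theta+h\sum_iw_ix_i)$.
>
> **Output:** $\hat\mu=\theta$.

**Assumption 5.2 (Goodness Condition).** The input is an $\varepsilon$-corruption of $y_1^*,\dots,y_n^*$. With $\xi_i=f((y_i^*-\mu^*)/h)$, we have

1. $\mu^*\in B$,
2. $\|\bar\xi\|\le\beta$,
3. $N_\xi\le\tau$ on $\mathcal W_{2\varepsilon}$.

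**Theorem 5.3.** *If $\varepsilon\le(\alpha/128)^2$ and Assumption 5.2 holds, then*
$$
\|\hat\mu-\mu^*\|\lesssim\frac{h\sqrt d}{n}+\frac h\alpha\Big(\beta+\sqrt{\varepsilon\tau}+\frac\varepsilon\alpha\Big).
$$

*Proof.* Rescale so that $h=1$. Consider a round that starts at $\theta\in B$. Let $\Delta=\|\theta-\mu^*\|$ and $z_i=f(y_i^*-\theta)$. Then $x$ is an $\varepsilon$-corruption of $z$.

**The clean step contracts.** In each coordinate, $f$ is nondecreasing and $1$-Lipschitz. Hence
$$
z_i-\xi_i=T_i(\mu^*-\theta)
$$
for a diagonal matrix $T_i$ with entries in $[0,1]$. If $y_{ij}^*\in[a_j,b_j]$, then $y^*_{ij}$ is within $1$ of both $\theta_j$ and $\mu_j^*$. No clipping occurs in that entry, so we may take $(T_i)_{jj}=1$.

The interval $[a_j,b_j]$ contains at least $n-2(m-1)\ge\alpha n/2$ of the values $y_{ij}$, and therefore at least $\alpha n/4$ of the values $y_{ij}^*$. So the diagonal entries of $\bar T$ lie in $[\alpha/4,1]$, and
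$$
\|\theta+\bar z-\mu^*\|=\|(I-\bar T)(\theta-\mu^*)+\bar\xi\|\le(1-\alpha/4)\Delta+\beta.\tag{5.1}
$$

**The actual step is close to the clean step.** Let $p\in\mathcal W_{2\varepsilon}$ and let $v$ be a unit vector. Using $\|z_i-\xi_i\|\le\Delta$ and then (4.1) for $\xi$, we get
$$
\Big|\sum_ip_i\big(\langle z_i,v\rangle^2-\langle\xi_i,v\rangle^2\big)\Big|
\le2\Delta\sum_ip_i|\langle\xi_i,v\rangle|+\Delta^2
\le2\Delta\sqrt{1+\tau}+\Delta^2
\le\tau+2\Delta+2\Delta^2.
$$
Removing the diagonal at most doubles the spectral norm, so $N_z\le3\tau+4\Delta+4\Delta^2$ on $\mathcal W_{2\varepsilon}$. Lemma 4.1 now gives
$$
\Big\|\sum_iw_ix_i-\bar z\Big\|\le4\varepsilon+7\sqrt{\varepsilon\tau}+8\sqrt{\varepsilon\Delta}+8\sqrt\varepsilon\,\Delta
\le\frac\alpha8\Delta+7\sqrt{\varepsilon\tau}+\frac{260\,\varepsilon}\alpha.\tag{5.2}
$$
The last step uses $8\sqrt{\varepsilon\Delta}\le\alpha\Delta/16+256\varepsilon/\alpha$ and $8\sqrt\varepsilon\le\alpha/16$.

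**Iterating.** Since $\mu^*\in B$, projecting onto $B$ does not increase the distance to $\mu^*$. By (5.1) and (5.2), the distance after the round is at most
$$
(1-\alpha/8)\Delta+\beta+7\sqrt{\varepsilon\tau}+260\,\varepsilon/\alpha.
$$
The initial distance is at most $\sqrt d$. Summing the geometric series over $\lceil(8/\alpha)\log n\rceil$ rounds proves the theorem. ∎

## 6 Product Distributions

We now verify the goodness condition under the hypotheses of Theorem 1.3. Write the clean sample as $y_i^*=\mu^*+\eta_i$. We use two lemmas, which we prove after deducing the theorem.

**Lemma 6.1.** *With probability at least $1-\delta/2$, we have $\mu^*\in B\subseteq\mu^*+[-\rho,\rho]^d$.*

**Lemma 6.2.** *Fix $h>0$ and $\gamma\ge\sqrt{d/n}$, and let $\xi_i=f(\eta_i/h)$. On an event that has probability at least $1-2e^{-\gamma^2n}$ and does not depend on $\varepsilon$,*
$$
\|\bar\xi\|\lesssim\gamma\qquad\text{and}\qquad\max_{w\in\mathcal W_{2\varepsilon}}N_\xi(w)\lesssim\varepsilon\log(1/\varepsilon)+\gamma+\gamma^2.
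$$

*Proof of Theorem 1.3 for known $\varepsilon$.* The running time is polynomial because $1/\alpha\le\sqrt n$.

The adversary can influence $h$, so we take a union bound over its possible values. Let $h_1>h_2>\cdots$ be the integer powers of two below $4\rho$, and note that $\ell h_\ell\le4\rho$. Put $\gamma=\sqrt{(d+\log(8/\delta))/n}$. For each $\ell\ge1$, apply Lemma 6.2 with parameters $h_\ell$ and $\ell\gamma$. The total failure probability is at most $2\sum_{\ell\ge1}(\delta/8)^\ell\le\delta/2$.

Suppose that all these events and that of Lemma 6.1 occur. If $B$ is a point, it equals $\mu^*$. Otherwise $h<4\rho$, so $h=h_\ell$ for some $\ell$. Assumption 5.2 then holds with
$$
\beta+\sqrt{\varepsilon\tau}\lesssim\ell\gamma+\varepsilon\sqrt{\log(1/\varepsilon)},
$$
where we used $\sqrt{\varepsilon\ell\gamma}\le\varepsilon+\ell\gamma$. Since $\ell h\le4\rho$ and $\sqrt d/n\le\gamma$, Theorem 5.3 yields, for an absolute constant $C'$,
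$$
\|\hat\mu-\mu^*\|\le\frac{C'\rho\gamma}\alpha+\frac{C'h}\alpha\Big(\varepsilon\sqrt{\log(1/\varepsilon)}+\frac\varepsilon\alpha\Big).\tag{6.1}
$$
As $h<4\rho$, this is the claimed bound. ∎

*Proof of Lemma 6.1.* Fix $j$. By symmetry, $\mathbb P(\eta_{ij}\le0)\ge\frac12$ and $\mathbb P(\eta_{ij}<-\rho)\le\frac12-\frac\alpha2$. By Hoeffding's inequality, except with probability $2e^{-\alpha^2n/32}$, the corresponding fractions of the clean sample are at least $\frac12-\frac\alpha8$ and at most $\frac12-\frac{3\alpha}8$.

Corruption changes each fraction by at most $\varepsilon<\alpha/8$. So at least $m$ of the $y_{ij}$ are at most $\mu_j^*$, and fewer than $m$ are below $\mu_j^*-\rho$. That is, $\mu_j^*-\rho\le a_j\le\mu_j^*$. The argument for $b_j$ is symmetric. The total failure probability is at most $4de^{-\alpha^2n/32}\le\delta/2$. ∎

*Proof of Lemma 6.2.* The coordinates of $\xi_i$ have magnitude at most $1$, and given these magnitudes they carry independent uniform signs. Hence $\mathbb E\,\xi_i\xi_i^\top$ is diagonal, and
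$$
\mathbb E\,e^{\langle\xi_i,v\rangle}\le\prod_j\cosh v_j\le e^{\|v\|^2/2}\qquad\text{for all }v.
$$
Fact A.1 with $t=\gamma^2n$ gives $\|\bar\xi\|\lesssim\gamma$ and $N_\xi(u)\lesssim\gamma+\gamma^2$, except with probability $e^{-\gamma^2n}$.

Next apply Fact A.1 to each set $S\subseteq[n]$ of size $s\ge1$, with $t=\gamma^2n+2s\log(en/s)$. Since $t\ge s$, it gives
$$
N_\xi(u_S)\lesssim\gamma^2+\frac sn\log\frac{en}s.
$$
There are at most $(en/s)^s$ sets of size $s$. So these bounds fail with total probability at most $e^{-\gamma^2n}\sum_{s=1}^n(en/s)^{-s}\le e^{-\gamma^2n}$.

Finally, the seminorm $N_\xi$ attains its maximum over $\mathcal W_{2\varepsilon}$ at a vertex $u-u_S$ with $|S|\le2\varepsilon n$. There it is at most $N_\xi(u)+N_\xi(u_S)$. ∎

### 6.1 Unknown $\varepsilon$

We remove the input $\varepsilon$ by Lepski's method [Lep90]. Let $E$ be the set of multiples of $1/n$ in $[0,\alpha^2/C]$. For $s\in E$, let $\hat\mu_s$ be the output of Algorithm 5.1 with parameter $s$. The box $B$, the scale $h$ and the events above do not depend on $s$. So (6.1) holds for all $s\ge\varepsilon$ at once, in the form
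$$
\|\hat\mu_s-\mu^*\|\le A+g(s).
$$
Here $A=C'\rho\gamma/\alpha$, and the second term $g(s)$ is increasing and known to the algorithm. Output $\hat\mu_s$ for the least $s\in E$ such that $\|\hat\mu_s-\hat\mu_{s'}\|\le4g(s')$ for all larger $s'\in E$.

Let $s^*$ be the least $s\ge\varepsilon$ in $E$ with $g(s)\ge A$, or $\max E$ if there is none. Then $s^*$ passes the test, so the error is at most $A+5g(s^*)$. Either $s^*=\varepsilon$, or
$$
g(s^*)\le g(s^*-1/n)+g(1/n)\le A+g(1/n)\lesssim A.
$$
The first inequality holds because $g(s)/s$ is decreasing, and the last because $h<4\rho$ and $1/\alpha\le\sqrt n$. In both cases the error is $O(A+g(\varepsilon))$. This completes the proof of Theorem 1.3. ∎

## 7 Elliptical Distributions

To prove Theorem 1.5, we replace the cube by a ball and $N_x$ by a certified moment bound. For forms $P,Q$ in a variable $v\in\mathbb R^d$, write $P\sqsubseteq Q$ if $Q-P$ is a sum of squares. Appendix B lists the rules we use. For $p\ge0$, define
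$$
M_x(p)=\min\Big\{\lambda\ge0:\sum_ip_i\langle x_i,v\rangle^{2k}\sqsubseteq\lambda\|v\|^{2k}\Big\}.
$$
This quantity is nondecreasing in $p$. Minimizing it over $\mathcal W_\varepsilon$ is a semidefinite program of size $n^{O(1)}d^{O(k)}$. In place of (4.1), Hölder's inequality gives
$$
\Big\|\sum_ip_ix_i\Big\|\le|p|^{1-1/(2k)}M_x(p)^{1/(2k)}.\tag{7.1}
$$

Write $y_i^*=\mu^*+\eta_i$, and let $\omega_i=\eta_i/\|\eta_i\|$ and $\sigma=8\sqrt{k/r}$. We prove the following lemma at the end of the section.

**Lemma 7.1.** *With probability at least $1-\delta/3$, we have $M_\omega(u)\le\sigma^{2k}$.*

*Proof of Theorem 1.5.* We work on the event of Lemma 7.1.

**The starting region.** Let $\rho=2\sqrt{\operatorname{Tr}\Sigma}$. By Markov's inequality, $\|\Sigma^{1/2}U\|^2\le2\operatorname{Tr}\Sigma/d$ with probability at least $1/2$. Thus $\mathbb P(\|\eta_i\|\le\rho)\ge1/200$. By Hoeffding's inequality, except with probability $\delta/3$, at least $n/300$ observed points lie within $\rho$ of $\mu^*$.

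The algorithm finds a smallest ball $B_0$ that is centered at an observed point and contains at least $n/300$ observed points. Let $c$ be its center and $s$ its radius. Then $s\le2\rho$, and $B_0$ contains at least $n/400$ of the $y_i^*$.

Suppose that $\|c-\mu^*\|>2s$, and let $v$ be the direction of $c-\mu^*$. Every $y_i^*\in B_0$ then has $\langle\omega_i,v\rangle\ge1/3$. This forces $\sigma^{2k}\ge3^{-2k}/400$, so $\sigma\ge1/60$, which contradicts $r\ge Ck$. Hence $\mu^*$ lies in the ball $B$ with center $c$ and radius $2s$.

**The algorithm.** If $s=0$, output $c$. Otherwise let $h$ be the least integer power of two with $h\ge3s$, so that $h<12\rho$. Run the loop of Algorithm 5.1 on this $B$ from $\theta=c$, for $\lceil800\log n\rceil$ rounds. Now $f$ is the projection onto the unit ball, and $w$ minimizes $M_x$ over $\mathcal W_\varepsilon$ up to additive error $d^{-k}$. Note that $d^{-k}\le\sigma^{2k}$.

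**The clipped noise.** Each $\xi_i=f(\eta_i/h)$ is $\omega_i$ times a number in $[0,1]$. So $M_\xi(u)\le\sigma^{2k}$, whatever $h$ is.

For fixed $h$, the $\xi_i$ are independent, centered and of norm at most $1$. Thus $\mathbb E\|\bar\xi\|\le1/\sqrt n$, and the bounded differences inequality gives $\|\bar\xi\|\le(1+\sqrt{2t})/\sqrt n$ except with probability $e^{-t}$. Use $t=\ell\log(4/\delta)$ for the $\ell$-th power of two below $12\rho$. Except with probability $\delta/3$, the scale chosen by the algorithm then satisfies
$$
h\|\bar\xi\|\lesssim\rho\sqrt{\log(2/\delta)/n}.\tag{7.2}
$$

**One round.** Rescale so that $h=1$, and define $\Delta$ and $z_i$ as in Section 5. Since $f$ is a projection onto a convex set, both $f$ and $\psi=\mathrm{id}-f$ are $1$-Lipschitz. We have
$$
\theta+z_i-\mu^*-\xi_i=\psi(y_i^*-\mu^*)-\psi(y_i^*-\theta).
$$
The right side has norm at most $\Delta$. It vanishes when $y_i^*\in B_0$, because both arguments then have norm at most $3s\le1$. Therefore
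$$
\|\theta+\bar z-\mu^*\|\le(1-1/400)\Delta+\|\bar\xi\|.
$$

Let $\tau=2(\sigma+\Delta)$. Since $\|z_i-\xi_i\|\le\Delta$, Fact B.1 gives $M_z(u)\le4^k(\sigma^{2k}+\Delta^{2k})\le\tau^{2k}$. Take $G,p,q$ as in Lemma 4.1. By monotonicity and the choice of $w$,
$$
M_z(q)\le\tau^{2k},\qquad M_x(p)\le M_x(w)\le M_z(u_G)+d^{-k}\le2\tau^{2k}.
$$
So (4.2) and (7.1) give $\|\sum_iw_ix_i-\bar z\|\le8\varepsilon^{1-1/(2k)}(\sigma+\Delta)$.

As $8\sqrt\varepsilon\le1/800$, the distance after the round is at most
$$
(1-1/800)\Delta+\|\bar\xi\|+8\sigma\varepsilon^{1-1/(2k)}.
$$
Initially $\Delta\le1$. In the original units, the final error is therefore $O(h/n+h\|\bar\xi\|+h\sigma\varepsilon^{1-1/(2k)})$. The theorem follows from (7.2) and $h\lesssim\rho=2\sqrt{r\|\Sigma\|}$. ∎

*Proof of Lemma 7.1.* The direction $\omega_i$ has the law of $g/\|g\|$, where $g\sim N(0,\Sigma_0)$ and $\Sigma_0=\Sigma/\operatorname{Tr}\Sigma$. The eigenvalues $\nu_j$ of $\Sigma_0$ sum to $1$ and are at most $1/r$. Hence, for $t\ge0$,
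$$
\mathbb E\,e^{-t\|g\|^2}=\prod_j(1+2t\nu_j)^{-1/2}\le e^{-t+t^2/r}.
$$
Taking $t=r/4$ gives $\mathbb P(\|g\|^2<1/2)\le e^{-r/16}\le(16k/r)^k$. Also, $\mathbb E\langle g,v\rangle^{2k}=(2k-1)!!\,(v^\top\Sigma_0v)^k\sqsubseteq(k/r)^k\|v\|^{2k}$. Splitting according to whether $\|g\|^2\ge1/2$, we obtain
$$
\mathbb E\langle\omega_i,v\rangle^{2k}\sqsubseteq2^k\,\mathbb E\langle g,v\rangle^{2k}+(16k/r)^k\|v\|^{2k}\sqsubseteq\lambda\|v\|^{2k},\qquad\lambda=(18k/r)^k\le1.
$$

To pass to the sample, let $Y_i=\omega_i^{\otimes k}(\omega_i^{\otimes k})^\top+\lambda I$ and $A=\mathbb E\,Y_i\succeq\lambda I$. The matrices $A^{-1/2}Y_iA^{-1/2}$ have mean $I$ and norm at most $2/\lambda$. By Fact A.2, $\bar Y\preceq2A$ except with probability $d^k(e/4)^{n\lambda/2}$. This is at most $\delta/3$, since $n\lambda\ge Ck\log(d/\delta)$ and $d\ge r\ge C$. Evaluating $\bar Y\preceq2A$ at $v^{\otimes k}$ gives $M_\omega(u)\le3\lambda\le\sigma^{2k}$. ∎

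## A Concentration Bounds

**Fact A.1.** *Let $\xi_1,\dots,\xi_s\in\mathbb R^d$ be i.i.d. with $\mathbb E\,e^{\langle\xi_i,v\rangle}\le e^{\|v\|^2/2}$ for all $v$. For every $t\ge d$, with probability at least $1-e^{-t}$,*
$$
\Big\|\sum_i\xi_i\Big\|\lesssim\sqrt{st}\qquad\text{and}\qquad\Big\|\sum_i\big(\xi_i\xi_i^\top-\mathbb E\,\xi_i\xi_i^\top\big)\Big\|\lesssim\sqrt{st}+t.
$$

The first bound is the Chernoff bound applied to a $1/2$-net of the unit sphere with at most $5^d$ points. The second is [Wai19, Theorem 6.5].

**Fact A.2 (Matrix Chernoff, [Tro12, Theorem 1.1]).** *Let $X_1,\dots,X_n$ be independent $D\times D$ matrices with $0\preceq X_i\preceq LI$ and $\mathbb E\,X_i=I$. Then $\mathbb P(\|\bar X\|\ge2)\le D(e/4)^{n/L}$.*

## B Sum-of-Squares Toolkit

Sums of squares of a fixed degree form a closed convex cone, so $\sqsubseteq$ is preserved by nonnegative combinations and by expectations.

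**Fact B.1.** *For $A\succeq0$ and $a,b\in\mathbb R^d$,*
$$
(v^\top Av)^k\sqsubseteq\|A\|^k\|v\|^{2k}\qquad\text{and}\qquad\langle a+b,v\rangle^{2k}\sqsubseteq4^k\big(\langle a,v\rangle^{2k}+\|b\|^{2k}\|v\|^{2k}\big).
$$

*Proof.* Let $P=\|A\|\|v\|^2$ and $Q=v^\top Av$. Then $P$, $Q$ and $P-Q$ are sums of squares, and hence so is $P^k-Q^k=(P-Q)\sum_{i=0}^{k-1}P^iQ^{k-1-i}$.

For the second bound, $4^k(X^{2k}+Y^{2k})-(X+Y)^{2k}$ is a nonnegative binary form and thus a sum of squares. Substitute $X=\langle a,v\rangle$ and $Y=\langle b,v\rangle$, and apply the first bound with $A=bb^\top$. ∎
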